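\documentclass[reqno]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\F}{\mathbf F}

\begin{document}

\title[Optimal range of regularity with anisotropic weights]{The optimal range of local regularity for nonlinear elliptic and parabolic equations with anisotropic weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study bounded solutions of $w_1\partial_t(|u|^{q-1}u)=\dv(w_2A|\nabla u|^{p-2}\nabla u)$, where $w_1=|x'|^{\theta_1}|x|^{\theta_2}$ and $w_2=|x'|^{\theta_3}|x|^{\theta_4}$ are locally integrable and $A$ is measurable and uniformly elliptic. For all $p>1$ and $q>0$ we find necessary and sufficient conditions on the exponents for every such solution to be locally H\"older continuous. The solutions may vanish or change sign. The result covers the weighted $p$-Laplace, fast diffusion and porous medium equations.
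\end{abstract}
\maketitle

\section{Introduction and main results}

This paper concerns nonlinear equations whose weights are degenerate or singular both along a line and at a point of that line. Miao and Zhao \cite{MZ1} obtained H\"older estimates at that point for special ranges of the exponents. Our purpose is to find the exact range, and to prove the estimates at all points. Two ingredients make this possible. The first is a Poincar\'e inequality with different weights on its two sides, which requires no Muckenhoupt condition. The second is a form of the De Giorgi method in which the two weights are never compared pointwise. We describe the elliptic and the parabolic results in turn.

\subsection{The weighted elliptic equations}
Let $\Omega\subset\mathbb R^n$, $n\ge2$, be a bounded domain. Write $x=(x',x_n)$ and $B_R=B_R(0)$. The weight $|x'|^a|x|^b$ is locally integrable exactly when $(a,b)$ belongs to
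\[
\mathcal I=\{(a,b):a>-(n-1),\ a+b>-n\}.
\]
For $p>1$ and $w=|x'|^{\theta_1}|x|^{\theta_2}$ with $(\theta_1,\theta_2)\in\mathcal I$, consider
\begin{equation}\label{ell}
\dv(wA|\nabla u|^{p-2}\nabla u)=0,\qquad |u|\le\overline M\quad\text{in }\Omega,
\end{equation}
where $A$ is a measurable symmetric matrix and, for some $\lambda\ge1$,
\begin{equation}\label{A}
\lambda^{-1}|\xi|^2\le A\xi\cdot\xi\le\lambda|\xi|^2\quad\text{for all }\xi\in\mathbb R^n.
\end{equation}

The regularity theory for such equations goes back to Fabes, Kenig and Serapioni \cite{FKS}; see \cite{HKM} for general $p$. For $p=2$ and powers of the distance to a manifold of low dimension, see Cora, Fioravanti and Vita \cite{CFV}. For the anisotropic weight, \cite[Theorem 1.1]{MZ1} gives $u(x)=u(0)+O(|x|^\alpha)$ when $w$ lies in a Muckenhoupt class $A_s$ with $s<p<n+\theta_1+\theta_2$. Further anisotropic Muckenhoupt weights are studied in \cite{MZ2}.

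Let $H^{1,p}(\Omega,w)$ be the completion of the Lipschitz functions in the norm $\|f\|_{L^p(\Omega,w)}+\|\nabla f\|_{L^p(\Omega,w)}$. A weak solution of \eqref{ell} is an element of this space that satisfies the equation in the sense of distributions.

\begin{theorem}\label{T1}
Let $p>1$ and $(\theta_1,\theta_2)\in\mathcal I$. If $n\ge3$, or if $n=2$ and $\theta_1<p-1$, then every weak solution of \eqref{ell} belongs to $C^\alpha_{\rm loc}(\Omega)$, where $\alpha=\alpha(n,p,\theta_1,\theta_2,\lambda)>0$. If $n=2$ and $\theta_1\ge p-1$, there is a discontinuous weak solution with $A=I$ and $\Omega=B_1$.
\end{theorem}

This is the stationary case of the parabolic results below.

\subsection{The weighted parabolic equations}
Let $p>1$, $q>0$, $\beta(u)=|u|^{q-1}u$ and $\Omega_T=\Omega\times(-T,0]$. Our main problem is
\begin{equation}\label{par}
w_1\partial_t\beta(u)-\dv(w_2A|\nabla u|^{p-2}\nabla u)=0,\qquad |u|\le\overline M\quad\text{in }\Omega_T.
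\end{equation}
Here $A=A(x,t)$ satisfies \eqref{A}, and throughout the paper
\[
w_1=|x'|^{\theta_1}|x|^{\theta_2},\qquad w_2=|x'|^{\theta_3}|x|^{\theta_4},\qquad(\theta_1,\theta_2),(\theta_3,\theta_4)\in\mathcal I .
\]

Theorem 1.6 of \cite{MZ1}, where our $q$ is called $p$, is a H\"older estimate at $x=0$. It assumes that
\[
p=2,\quad q\ge1,\quad u\ge\overline m>0,\quad \theta_1+\theta_2\ge\theta_3+\theta_4=2,\quad \theta_1/\theta_3=\theta_2/\theta_4,
\]
that $n\ge3$, and that $w_1\in A_s$ for some $s<2$. Miao and Zhao later treated $q=1$, with lower order terms, for $p>2$ in \cite{MZ3} and for $p<2$ in \cite{MZ4}. The hypotheses of \cite{MZ3} include $\theta_1\ge\theta_3$, $\theta_1+\theta_2\ge\theta_3+\theta_4$, and that $w_1$ is radial or in $A_p$. The doubly nonlinear problem with anisotropic weights is proposed in \cite[Section 4]{MZ2}. For linear equations with two weights we refer to Guti\'errez and Wheeden \cite{GW}. For fast diffusion with radial weights see Bonforte and Simonov \cite{BS}, and with boundary weights see Jin and Xiong \cite{JX}.

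Without weights, bounded solutions are H\"older continuous if $(p-2)(q+1-p)\le0$; see \cite{D,BDL,BDLS,LS}. The mixed regime $(p-2)(q+1-p)>0$ was settled only recently. After the partial results in \cite{Ci,Sk}, Cassanello, Henriques, Kurki Sch\"atzler and Liao \cite{CHKL} proved regularity at the critical exponents and constructed discontinuous solutions beyond them.

A bounded function $u\in C((-T,0];L^1(\Omega,w_1))\cap L^p(-T,0;H^{1,p}(\Omega,w_2))$ is a weak solution of \eqref{par} if, with $\F=A|\nabla u|^{p-2}\nabla u$,
\begin{equation}\label{weak}
\int_\Omega\beta(u)\varphi w_1\,dx\Big|_{t_1}^{t_2}+\int_{t_1}^{t_2}\!\!\int_\Omega\F\cdot\nabla\varphi\,w_2\,dxdt=0
\end{equation}
for all $-T<t_1<t_2\le0$ and $\varphi\in C_0^\infty(\Omega)$. By approximation, \eqref{weak} then holds for all bounded $\varphi\in H^{1,p}(\Omega,w_2)$ with compact support.

Set
\[
\gamma_1=p+\theta_1-\theta_3,\qquad\gamma_2=p+\theta_1+\theta_2-\theta_3-\theta_4,\qquad\bar q=\max\{q,1\}.
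\]
The conditions on the exponents are the following.
\begin{itemize}
\item[\textbf{(H1)}] $\gamma_1>0$ and $\gamma_2>0$.
\item[\textbf{(H2)}] If $n=2$, then $\theta_3<p-1$.
\item[\textbf{(H3)}] If $(p-2)(q+1-p)>0$, then
\[
\max\Big\{\frac np,\ \frac{n+\theta_1}{\gamma_1},\ \frac{n+\theta_1+\theta_2}{\gamma_2}\Big\}\le\frac{\bar q}{\bar q+1-p}.
\]
\end{itemize}
Note that $\bar q>p-1$ in the mixed regime. We call $n,p,q,\theta_1,\dots,\theta_4,\lambda$ the data.

\begin{theorem}\label{T2}
Assume {\rm(H1)--(H3)}. There is $\alpha\in(0,1)$, depending only on the data, such that every weak solution of \eqref{par} has a representative satisfying
\begin{equation}\label{holder}
|u(x,t)-u(y,s)|\le C(|x-y|+|t-s|)^\alpha,\qquad(x,t),(y,s)\in\mathcal K,
\end{equation}
for each compact $\mathcal K\subset\Omega_T$. The constant $C$ depends only on the data, $\overline M$, $\mathcal K$ and $\Omega_T$.

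If $u\ge\overline m>0$, the same holds without {\rm(H3)}, with $\alpha$ and $C$ depending also on $\overline m$ and $\overline M$.
\end{theorem}

None of the conditions can be weakened.

\begin{theorem}\label{T3}
$(a)$ If {\rm(H1)} or {\rm(H2)} fails, then \eqref{par} with $A=I$ has a weak solution $1\le u\le2$ in $B_1\times(-1,0]$ with no continuous representative.

$(b)$ If {\rm(H1)} holds and {\rm(H3)} fails, then for some ball $\Omega$ and some uniformly elliptic $A(x,t)$, problem \eqref{par} has a weak solution $0\le u\le1$ with no continuous representative.
\end{theorem}

Condition (H3) is void if $p=2$ or $q=1$. For the equation of \cite{MZ1} we therefore obtain the following.

\begin{corollary}
Let $p=2$ and $q>0$. All bounded weak solutions of all equations \eqref{par} are locally H\"older continuous if and only if
\[
\theta_3<\theta_1+2,\qquad\theta_3+\theta_4<\theta_1+\theta_2+2,\qquad\text{and }\ \theta_3<1\ \text{ when }n=2.
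\]
\end{corollary}

\begin{remark}
The proof of \cite[Lemma 4.3]{MZ1} uses $\theta_1\ge\theta_3$, a condition that is stated explicitly in \cite{MZ3}. With it, the hypotheses of \cite[Theorem 1.6]{MZ1} imply (H1)--(H3). Some such condition is needed. The values $n=8$ and $(\theta_1,\dots,\theta_4)=(-6,10,-3,5)$ satisfy the hypotheses as printed in the arXiv version, but $\gamma_1=-1$. Section \ref{S4} then gives a weak solution, in the sense above, that is discontinuous at $x=0$ for every $t$.
\end{remark}

\begin{remark}\label{Rflux}
We use only that
\begin{equation}\label{str}
\F\cdot\nabla u\ge\lambda^{-1}|\nabla u|^p,\qquad|\F|\le\lambda|\nabla u|^{p-1}.
\end{equation}
Conversely, any measurable $\F$ satisfying \eqref{str} equals $A|\nabla u|^{p-2}\nabla u$ for a symmetric uniformly elliptic $A$. Where $\nabla u\neq0$, take $A=I-e\otimes e+(f\cdot e)^{-1}f\otimes f$ with $e=\nabla u/|\nabla u|$ and $f=\F/|\nabla u|^{p-1}$. We do not consider lower order terms, and we do not determine the best value of $\alpha$.
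\end{remark}

Several ideas come from the unweighted theory. The alternative in Step 2 of Proposition \ref{red} is DiBenedetto's \cite{D}. Lemma \ref{sing} adapts an argument of Chen and DiBenedetto \cite{CD}. Retention of mass over many dyadic scales, and self-similar counterexamples, are used in \cite{CHKL}, whose sharp range is the case $\theta_1=\dots=\theta_4=0$ of (H3). All the weighted versions are proved here.

Section \ref{S2} contains the weighted inequalities. Theorem \ref{T2} is proved in Section \ref{S3}, and Theorems \ref{T3} and \ref{T1} in Section \ref{S4}. The letters $c,C$ denote positive constants depending on the data and on the parameters fixed in each statement, and $a\sim b$ means $cb\le a\le Cb$.

\section{Anisotropic two-weight Poincar\'e inequality and its consequences}\label{S2}

In this section we assume (H1) and (H2). The idea is to join each point to a fixed set by segments that move away from the axis $\{x'=0\}$.

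\begin{prop}\label{P}
There is $\kappa>1$ with the following property. Let $\zeta:B_1\to[0,1]$ be radial and nonincreasing, with $\zeta=1$ on $B_{1/2}$. For each $f\in H^{1,p}(B_1,w_2)$ there is $\bar f\in\mathbb R$ such that
\[
\|\zeta(f-\bar f)\|_{L^{p\kappa}(B_1,w_i)}\le C\|\zeta\nabla f\|_{L^p(B_1,w_2)},\qquad i=1,2.
\]
\end{prop}

\begin{proof}
\noindent{\bf Step 1.} We may assume that $f$ is Lipschitz. For $x\in B_1$ with $x'\ne0$, let $e_x=(x'/|x'|,0)$ and $D_x=B_{1/8}(e_x/4)$. Let $G=\bigcup_xD_x$ if $n\ge3$, and $G=\{1/8<|x|<3/8\}$ if $n=2$. In both cases $G$ is a smooth connected subdomain of $B_{1/2}$ that contains every $D_x$. Moreover $w_2^{-1/(p-1)}\in L^1(G)$; for $n=2$ this is (H2). Let $\bar f$ and $f_{D_x}$ be the Lebesgue means of $f$ over $G$ and $D_x$. The classical Poincar\'e inequality and H\"older's inequality give
\begin{equation}\label{p1}
|f_{D_x}-\bar f|\le C\int_G|\nabla f|\,dy\le C\|\zeta\nabla f\|_{L^p(B_1,w_2)}.
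\end{equation}

Let $y=(1-t)x+tz$ with $z\in D_x$ and $0\le t\le1$. Then
\[
|y'|\ge y\cdot e_x\ge t/8\ge|x-y|/16.
\]
Also $|y|\le\max\{|x|,3/8\}$, so $\zeta(y)\ge\zeta(x)$. Integrating along these segments and averaging over $z$, we get
\[
\zeta(x)|f(x)-f_{D_x}|\le C\int_{B_1\cap\{|x-y|\le16|y'|\}}|\zeta\nabla f|(y)\,|x-y|^{1-n}dy.
\]
For $\ep>0$ the function $|y|^{-n+\ep/(p-1)}$ is locally integrable. Hence H\"older's inequality yields
\begin{equation}\label{p2}
\zeta(x)^p|f(x)-f_{D_x}|^p\le C(\ep)\int_{B_1\cap\{|x-y|\le16|y'|\}}|\zeta\nabla f|^p(y)\,|x-y|^{p-n-\ep}dy.
\end{equation}

\noindent{\bf Step 2.} Fix $y$ and put $r=|y'|$. We have $w_i\sim w_i(y)$ on $B_{r/2}(y)$, and
\[
\int_{B_{16r}(y)}w_i\,dx\le Cr^nw_i(y).
\]
Indeed, if $|y|\ge32r$, then $|x|\sim|y|$ on this ball and only the power of $|x'|$ has to be integrated. If $|y|<32r$, the ball lies in $B_{48r}$ and we use homogeneity. Therefore, if $n+(p-n-\ep)\kappa>0$,
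\[
\frac1{w_2(y)}\Big(\int_{B_{16r}(y)}|x-y|^{(p-n-\ep)\kappa}w_i\,dx\Big)^{1/\kappa}\le C\,\frac{r^{p-n-\ep+n/\kappa}\,w_i(y)^{1/\kappa}}{w_2(y)}=C|y'|^{a_i}|y|^{b_i}.
\]
As $(\ep,\kappa)\to(0,1)$, the pair $(a_i,a_i+b_i)$ tends to $(\gamma_1,\gamma_2)$ for $i=1$ and to $(p,p)$ for $i=2$. By (H1) we can fix $\ep>0$ and $\kappa>1$ so that the right side is bounded on $B_1$ for both $i$. Take the $L^\kappa(B_1,w_i)$ norm of \eqref{p2} and use Minkowski's integral inequality. Together with \eqref{p1}, this proves the claim.
\end{proof}

From now on, let $\zeta_R(x)=\min\{1,(2-2|x|/R)^+\}$. This function equals $1$ on $B_{R/2}$ and vanishes outside $B_R$.

\begin{corollary}\label{C}
Let $R>0$ and $a>0$.

$(a)$ If $f\in H^{1,p}(B_R,w_2)$ and $\int_{\{f=0\}}\zeta_R^pw_1\ge a$, then
\[
\int|f|^p\zeta_R^pw_1\le C(R,a)\int|\nabla f|^p\zeta_R^pw_2.
\]

$(b)$ If $f\in H^{1,p}(B_{2R},w_2)$ vanishes outside $B_R$, then
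\[
\|f\|_{L^{p\kappa}(w_1+w_2)}\le C(R)\|\nabla f\|_{L^p(w_2)}.
\]

$(c)$ There is $s_0>1$, depending only on the data, such that $\|g\|_{L^1(B_R,w_2)}\le C(R)\|g\|_{L^{s_0}(B_R,w_1)}$ for all measurable $g$.
\end{corollary}

\begin{proof}
Rescale Proposition \ref{P} to $B_R$ with $\zeta=\zeta_R$ for $(a)$, and to $B_{2R}$ with $\zeta=1$ for $(b)$. In both cases, restricting its left side to $\{f=0\}$ bounds $|\bar f|$. Part $(c)$ is H\"older's inequality. Indeed, $\mathcal I$ is open, so $w_2(w_2/w_1)^{1/(s_0-1)}$ is locally integrable for large $s_0$.
\end{proof}

The next inequality replaces $w_2$ by $w_1$ on an annulus. It is needed only in the mixed regime. Write $\kappa'=\kappa/(\kappa-1)$.

\begin{lemma}\label{interp}
Let $0<\delta\le\min\{1,p/(s_0\kappa')\}$, $\ep>0$, $R>0$ and $\zeta=\zeta_{2R}^{p/\delta}$. For every bounded $f\ge1$ in $H^{1,p}(B_{3R},w_2)$,
\[
\int f^{p+\delta^2}|\nabla\zeta|^pw_2\le\ep\int|\nabla f|^p\zeta^pw_2+C(\ep,\delta)R^{-\gamma_2}\int_{B_{2R}\setminus B_{R/2}}f^{p(1+\delta)}w_1,
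\]
where $C(\ep,\delta)$ is independent of $R$.
\end{lemma}

\begin{proof}
By scaling, let $R=1$. Put $U=B_2\setminus B_{1/2}$ and $\xi=\min\{(2|x|-1)^+,(2-|x|)^+\}^{p/\delta}$. Then $\xi\le\zeta$ and $|\nabla\zeta|^p\le|\nabla\xi|^p\le C\xi^{p-\delta}$. It therefore suffices to estimate $X=\int f^{p+\delta^2}\xi^{p-\delta}w_2$.

Let $N=\|\xi f\|_{L^{p\kappa}(w_2)}$. Corollary \ref{C}$(b)$ gives $N^p\le C\int|\nabla f|^p\zeta^pw_2+CX$. By H\"older's inequality, Corollary \ref{C}$(c)$ and $\delta s_0\kappa'\le p$,
\[
X\le CN^{p-\delta}\|f^{\delta(1+\delta)}\|_{L^{\kappa'}(U,w_2)}\le CN^{p-\delta}\Big(\int_Uf^{p(1+\delta)}w_1\Big)^{\delta/p}.
\]
Apply Young's inequality with a small coefficient in front of $N^p$, and absorb $X$ into the left side.
\end{proof}

\section{H\"older regularity for solutions to the weighted parabolic equations}\label{S3}

We first study solutions of oscillation at most one near the origin. For $\sigma\in\mathbb R$ let
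\[
b(s)=\frac{\beta(\sigma+s)-\beta(\sigma)}{\beta(\sigma+1)-\beta(\sigma)},\qquad h(k)=k^{1-p}b(k).
\]
The number $h(k)$ is the natural time scale of the level $k$. A \emph{normalized solution} is a weak solution $v:B_L\times[-T,0]\to[0,1]$ of
\[
\rho(x)w_1\partial_tb(v)=\dv(w_2\F),\qquad\lambda^{-1}\le\rho\le\lambda,
\]
where $\F$ and $v$ satisfy \eqref{str}. Then $\tilde v=1-v$ is also a normalized solution, with parameter $\tilde\sigma=-1-\sigma$. We denote its time scale by $\tilde h$. Write $d\mu=\rho w_1dx$ and $d\nu=w_2dx$. Whenever a radius $R$ or a time interval appears below, we assume that $L\ge2R$ and that the interval lies in $[-T,0]$. No constant depends on $\sigma$.

We use the elementary relation $|\beta(a+d)-\beta(a)|\sim|d|(|a|+|d|)^{q-1}$. It gives
\begin{equation}\label{h}
h(k)\sim k^{2-p}\Big(\frac{|\sigma|+k}{|\sigma|+1}\Big)^{q-1}.
\end{equation}
For $0\le s<s+d\le k\le1$, the quotient $(|\sigma+s|+d)/(|\sigma|+k)$ lies between $d/(3k)$ and $1$. Hence, with $\underline q=\min\{q,1\}$,
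\begin{equation}\label{b}
c(d/k)^{\bar q}\le\frac{b(s+d)-b(s)}{b(k)}\le C(d/k)^{\underline q}.
\end{equation}
In particular, $ck^{\bar q}\le b(k)\le Ck^{\underline q}$.

We begin with a Caccioppoli inequality, which does not use (H1)--(H3).

\begin{lemma}\label{cacc}
Let $\phi\ge0$ be Lipschitz, nonincreasing and piecewise $C^1$ on $[0,1]$, with $\phi'<0$ where $\phi>0$. Put $\Phi(s)=\int_s^1\phi\,db$. If $\zeta(x,t)\ge0$ is Lipschitz and compactly supported in $x$, then
\begin{align*}
&\int\Phi(v)\zeta^pd\mu\Big|_{t_1}^{t_2}+c\int_{t_1}^{t_2}\!\!\int|\phi'(v)||\nabla v|^p\zeta^pd\nu dt\\
&\le\int_{t_1}^{t_2}\!\!\int\Phi(v)\partial_t\zeta^pd\mu dt+C\int_{t_1}^{t_2}\!\!\int_{\{\phi(v)>0\}}\frac{\phi(v)^p}{|\phi'(v)|^{p-1}}|\nabla\zeta|^pd\nu dt,
\end{align*}
where $c$ and $C$ depend only on $p$ and $\lambda$.
\end{lemma}

\begin{proof}
Since $\phi$ is nonincreasing, $\Phi(s_2)-\Phi(s_1)\le-\phi(s_2)(b(s_2)-b(s_1))$ for all $s_1,s_2$. Use the equation on $(t-\delta,t)$ with the test function $(\phi(v)\zeta^p)(\cdot,t)$. For a.e.\ $t$ this gives
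\[
\int\frac{\Phi(v(t))-\Phi(v(t-\delta))}\delta\,\zeta^p(t)\,d\mu\le\int\Big(\frac1\delta\int_{t-\delta}^t\F\Big)\cdot\nabla(\phi(v)\zeta^p)(t)\,d\nu.
\]
Integrate over $(t_1+\delta,t_2)$ and let $\delta\to0$. The left side converges because $\Phi(v)$ is continuous in time with values in $L^1(\mu)$. The averages of $\F$ converge in $L^{p/(p-1)}(d\nu dt)$. The claim now follows from \eqref{str} and Young's inequality.
\end{proof}

In the rest of this section we assume (H1) and (H2). The next lemma turns smallness in measure into a pointwise bound.

\begin{lemma}\label{DG}
Given $R>0$ and $\Lambda\ge1$, there is $\ep_0=\ep_0(R,\Lambda)\in(0,1)$ such that the following holds for $0<k\le1$ and $\Lambda^{-1}h(k)\le\tau\le\Lambda h(k)$. Suppose that $t_0-\tau\le t_1<t_0$ and
\[
\int_{t_1}^{t_0}\mu(B_R\cap\{v(t)<k\})\,dt\le\ep_0\tau.
\]

$(a)$ If $t_1=t_0-\tau$, then $v\ge k/2$ in $B_{R/2}\times[t_0-\tau/2,t_0]$.

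$(b)$ If $v(t_1)\ge k$ in $B_R$, then $v\ge k/2$ in $B_{R/2}\times[t_1,t_0]$.
\end{lemma}

\begin{proof}
Let $d_j=(1+2^{-j})/2$ and $k_j=d_jk$. Let $I_j=[t_0-d_j\tau,t_0]$ in case $(a)$, and $I_j=[t_1,t_0]$ in case $(b)$. Put $\bar\mu=\mu+\nu$ and
\[
A_j(t)=B_{d_jR}\cap\{v(t)<k_j\},\qquad X_j=\frac1\tau\int_{I_j}\bar\mu(A_j(t))\,dt.
\]
Let $\zeta$ be a standard cut-off function for $B_{d_jR}\times I_j$ that equals $1$ on $B_{d_{j+1}R}\times I_{j+1}$. In case $(a)$ it vanishes at the initial time, and in case $(b)$ it is independent of $t$.

Take $\phi(s)=(k_j-s)^+$. Then $\Phi\le k^ph(k)$ and $\Phi=0$ on $[k_j,1]$. By \eqref{b}, $\Phi\ge c2^{-(\bar q+1)j}k^ph(k)$ on $[0,k_{j+1}]$. In both cases the initial term in Lemma \ref{cacc} vanishes, so
\[
\sup_{I_j}\int\Phi(v)\zeta^pd\mu+\int_{I_j}\!\int|\nabla(\zeta(k_j-v)^+)|^pd\nu dt\le C2^{pj}k^p\tau X_j.
\]
Using Corollary \ref{C}$(b)$ for the second term, we deduce that
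\[
\sup_{I_{j+1}}\mu(A_{j+1}(t))\le C^{j+1}X_j,\qquad\frac1\tau\int_{I_{j+1}}\bar\mu(A_{j+1}(t))^{1/\kappa}dt\le C^{j+1}X_j.
\]
Corollary \ref{C}$(c)$ gives $\bar\mu(E)\le C\mu(E)^{1/s_0}$ for $E\subset B_R$. Thus
\[
X_{j+1}\le C^{j+1}X_j^{1+1/(s_0\kappa')},\qquad X_0\le C\ep_0^{1/s_0}.
\]
If $\ep_0$ is small, then $X_j\to0$, which is the claim.
\end{proof}

We turn to logarithmic estimates for the distribution function. For a fixed $R$, set
\[
Y(k,t)=\int_{\{v(t)<k\}}\zeta_R^p\,d\mu,\qquad Z(k,t)=\int_{\{v(t)\ge k\}}\zeta_R^p\,d\mu.
\]
Their sum is independent of $k$ and $t$.

\begin{lemma}\label{log}
Let $0<k\le1$, $0<\ep\le1/4$ and $\ell=\ln(1/\ep)$. There are a number $H$ and a continuous function $0\le E(t)\le C$ such that, for $0<\delta\le1$,
\begin{gather}
c\ell\min_{[\ep k,k]}h\le H\le C\ell\max_{[\ep k,k]}h,\label{l1}\\
Y(\delta\ep k,t)-C\delta^{\underline q}\le E(t)\le\varsigma Y(\ep k,t)+(1-\varsigma)Y(k,t),\qquad\varsigma=c\ep^{\bar q},\label{l2}\\
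Y(\delta\ep k,t_2)\le Y(k,t_1)+C\delta^{\underline q}+C(t_2-t_1)/H\qquad\text{for }t_1\le t_2.\label{l3}
\end{gather}
On any time interval where $Z(k,t)\ge a>0$ we have, in the sense of distributions,
\begin{equation}\label{l4}
HE'(t)\le C-c(a)\ell^pY(\ep k,t).
\end{equation}
The constants are independent of $k$, $\ep$ and $\delta$.
\end{lemma}

\begin{proof}
Let $k'=\ep k$ and $\phi(s)=((s+k')^{1-p}-(k+k')^{1-p})^+$. Define
\[
H=\Phi(0),\qquad E(t)=H^{-1}\int\Phi(v(t))\zeta_R^p\,d\mu.
\]
We have $\phi(s)\le(s+k')^{1-p}$, and $\phi(s)\ge c(s+k')^{1-p}$ for $s\le k/4$. Splitting $[0,k]$ at the points $2^jk'$ and using \eqref{b}, we obtain \eqref{l1}. In the same way,
\[
H-\Phi(k')\ge ch(k'),\qquad H-\Phi(\delta k')\le C\delta^{\underline q}h(k'),\qquad H\le(k')^{1-p}b(k)\le C\ep^{-\bar q}h(k').
\]
Hence $\Phi(\delta k')\ge(1-C\delta^{\underline q})H$ and $\Phi(k')\le(1-\varsigma)H$. This gives \eqref{l2}.

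Let $f=\big(\ln\frac{k+k'}{v+k'}\big)^+$. Since $\phi^p|\phi'|^{1-p}\le C$ on $[0,k)$, Lemma \ref{cacc} shows that
\[
HE'\le C-c\int|\nabla f|^p\zeta_R^p\,d\nu.
\]
Dropping the last term and using \eqref{l2} gives \eqref{l3}. Finally, $f=0$ on $\{v\ge k\}$ and $f\ge\ell/2$ on $\{v<k'\}$. So Corollary \ref{C}$(a)$ gives \eqref{l4}.
\end{proof}

When the time scale is bounded above, positivity in measure on any time interval implies pointwise positivity at its end.

\begin{lemma}\label{sing}
Given $R,a>0$, $K\ge1$ and $\tau,k_0\in(0,1]$, there are $k_*\in(0,k_0)$ and $\tau_*>0$ with the following property. If $h\le K$ on $[k_*,1]$ and $Z(k_0,t)\ge a$ on $[-\tau,0]$, then $v\ge k_*/2$ in $B_{R/4}\times[-\tau_*,0]$.
\end{lemma}

\begin{proof}
Let $\Lambda=2K/\tau$ and $\ep_*=\ep_0(R/2,\Lambda)/6$. Put
\[
\chi(t)=1+t/\tau,\qquad y(k)=\sup_{[-\tau,0]}\chi(t)Y(k,t).
\]
Suppose that $k\le k_0$ and $h\le K$ on $[\ep k,k]$. By \eqref{l1} and \eqref{l4},
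\[
H(\chi E)'\le C\ell-c\ell^p\chi Y(\ep k,t).
\]
Fix $\ep$, independently of $k$, so that $C\ell\le c\ell^p\ep_*$.

Consider an interval on which $\chi E>\varsigma\ep_*+(1-\varsigma)y(k)$. By \eqref{l2} we have $\chi Y(\ep k,t)>\ep_*$ there, so $\chi E$ is nonincreasing on it. Since $\chi E$ is continuous and vanishes at $-\tau$, no such interval exists. Fix $\delta$ so that the term $C\delta^{\underline q}$ in \eqref{l2} is at most $\varsigma\ep_*$. Then
\[
y(\delta\ep k)\le(1-\varsigma)y(k)+2\varsigma\ep_*.
\]
Consequently $y(k_*)\le3\ep_*$ for $k_*=(\delta\ep)^jk_0$, where $j$ depends only on the data and the given parameters.

It follows that $\mu(B_{R/2}\cap\{v(t)<k_*\})\le6\ep_*$ on $[-\tau/2,0]$. Apply Lemma \ref{DG}$(a)$ with the time length $h(k_*)/\Lambda$, which lies between $ck_*^{\bar q+1-p}$ and $\tau/2$.
\end{proof}

In the mixed regime we also need to know that mass cannot escape too far. Set $M(R,t)=\int_{B_R}b(v(t))\,d\mu$.

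\begin{lemma}\label{mass}
Suppose that $(p-2)(q+1-p)>0$ and that {\rm(H3)} holds. For each $\ep\in(0,1)$ there is $L_0\ge2$ such that, if $0\le t_2-t_1\le1$ and $M(L_0,t_2)\le\ep$, then $M(1,t_1)\le4\ep$.
\end{lemma}

\begin{proof}
\noindent{\bf Step 1.} Write $D=n+\theta_1+\theta_2$. Fix $\delta$ as in Lemma \ref{interp} with $(p-1)(1+\delta)\le\bar q$. Then fix $a\in(0,p-1)$ with
\[
(1+a)(p-1)\le(p-1-a)(1+\delta^2/p).
\]
For $k>0$ let
\[
\phi(s)=1+(1+s/k)^{-a},\qquad f=(1+v/k)^{(p-1-a)/p}.
\]
Then $b\le\Phi(0)-\Phi\le2b$, and
\[
|\phi'(v)||\nabla v|^p=ck^{p-1}|\nabla f|^p,\qquad\frac{\phi(v)^p}{|\phi'(v)|^{p-1}}\le Ck^{p-1}f^{p+\delta^2}.
\]
By \eqref{b}, also $f^{p(1+\delta)}\le(1+v/k)^{\bar q}\le C(1+k^{-\bar q}b(v))$.

Apply Lemma \ref{cacc} with $\zeta=\zeta_{2R}^{p/\delta}$, and estimate its last term by Lemma \ref{interp}. After absorbing the gradient term we obtain, for $t\in[t_1,t_2]$,
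\[
M(R,t)\le2M(2R,t_2)+Ck^{p-1}R^{-\gamma_2}\Big(R^D+k^{-\bar q}\int_{t_1}^{t_2}[M(2R,s)-M(R/2,s)]\,ds\Big).
\]
Here $C$ is independent of $R$ and $k$. Take $k=zR^{-\gamma_2/(\bar q+1-p)}$ with $z>0$. By (H3), $D\le\gamma_2\bar q/(\bar q+1-p)$. So for $1\le R\le L_0/2$,
\begin{equation}\label{m}
M(R,t)\le2\ep+Cz^{p-1}+Cz^{p-1-\bar q}\int_{t_1}^{t_2}[M(2R,s)-M(R/2,s)]\,ds.
\end{equation}

\noindent{\bf Step 2.} Let $M^*(R)=\sup_{[t_1,t_2]}M(R,\cdot)$. Let $J\ge1$ and $l\ge(D+1)J$ be integers, and take $L_0=2^l$. With a large fixed $z$, \eqref{m} gives
\[
M^*(R)\le C+2^{-D-1}M^*(2R).
\]
Since $M^*(L_0)\le C2^{lD}$, iteration yields $M^*(2^J)\le C$, with $C$ independent of $J$.

Now let $z$ be arbitrary, and average \eqref{m} over $R=2^j$, $0\le j<J$. The integrands sum to at most $2M^*(2^J)$. Hence
\[
M(1,t_1)\le2\ep+Cz^{p-1}+Cz^{p-1-\bar q}/J.
\]
Choose first $z$ small and then $J$ large.
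\end{proof}

These lemmas give the reduction of oscillation.

\begin{prop}\label{red}
Assume either {\rm(H3)} or that $\min\{|\sigma|,|\tilde\sigma|\}\ge\sigma_0>0$. There are $L,T\ge1$ and $\eta\in(0,1/2)$, depending only on the data and, in the second case, on $\sigma_0$, such that every normalized solution in $B_L\times[-T,0]$ satisfies
\[
v\ge\eta\ \text{ in }B_\eta\times[-\eta,0]\qquad\text{or}\qquad\tilde v\ge\eta\ \text{ in }B_\eta\times[-\eta,0].
\]
\end{prop}

\begin{proof}
Consider the following two properties, where $K\ge1$:
\begin{itemize}
\item[(S)] $h\le K$ and $\tilde h\le K$ on $(0,1]$;
\item[(D)] $h(k_2)\le Kh(k_1)$ and $\tilde h(k_2)\le K\tilde h(k_1)$ for $0<k_1\le k_2\le1$.
\end{itemize}
The logarithm of the right side of \eqref{h} has derivative, with respect to $\ln k$, between $2-p$ and $q+1-p$. So (S) or (D) holds if $(p-2)(q+1-p)\le0$. One of them also holds if $\min\{|\sigma|,|\tilde\sigma|\}\ge\sigma_0$, since then $h\sim\tilde h\sim k^{2-p}$. We treat (S), (D) and the mixed regime in turn.

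By \eqref{b} there is $\Lambda$, depending only on the data, with $h(1/2),\tilde h(1/2)\in[\Lambda^{-1},\Lambda]$. Put $\ep_1=\ep_0(1,\Lambda)$.

\smallskip
\noindent{\bf Step 1.} Assume (S). Let $R=1$ and $a=\frac14\int\zeta_1^p\,d\mu\sim1$. For $k=1/2$ and $\ep=1/4$ we have $H\ge c$. Fix $\delta$ and $\tau$ so that the last two terms of \eqref{l3} add up to at most $a$ when $t_2-t_1\le\tau$. After exchanging $v$ and $\tilde v$ if necessary, $Z(1/2,-\tau)\ge2a$. Then $Z(\delta/8,t)\ge a$ on $[-\tau,0]$, and Lemma \ref{sing} applies.

\smallskip
\noindent{\bf Step 2.} Assume (D). Then $h,\tilde h\ge1/K$, so $H\ge c\ell$ in Lemma \ref{log}. With $T$ to be fixed, suppose first that
\begin{equation}\label{alt}
\int_{t_0-1}^{t_0}\mu(B_1\cap\{v(t)<1/2\})\,dt>\ep_1\quad\text{for all }t_0\in[1-T,0].
\end{equation}
We apply Lemma \ref{log} to $\tilde v$ with $R=2$. Each interval $(t_0-1,t_0)$ contains a time at which $Z(1/2,t)>\ep_1$. By \eqref{l3} there is $k_0>0$, independent of $T$, such that $Z(k_0,t)\ge\ep_1/2$ on $[1-T,0]$.

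Now take $k=k_0$ and a new $\ep$. Set $\tau=\tilde h(\ep k_0)$ and $T=1+(\ep k_0)^{1-p}$. Then $1/K\le\tau\le T-1$, and $H\le C\ell\tau$ by (D). Integrating \eqref{l4}, we find
\[
\int_{-\tau}^0Y(\ep k_0,t)\,dt\le C\ell^{1-p}\tau.
\]
Fix $\ep$ so that $C\ell^{1-p}\le\ep_0(1,1)$. This also fixes $T$. Lemma \ref{DG}$(a)$ gives $\tilde v\ge\ep k_0/2$ in $B_{1/2}\times[-1/(2K),0]$.

Suppose next that \eqref{alt} fails at some $t_0$. By Lemma \ref{DG}$(a)$, $v(t_1)\ge1/4$ in $B_{1/2}$ for $t_1=t_0-1/2$. Apply \eqref{l3} to $v$ with $R=1/2$, noting that $Y(1/4,t_1)=0$. We obtain $k\in(0,1/4)$, depending only on the data, $K$ and $T$, such that
\[
\mu(B_{1/4}\cap\{v(t)<k\})\le\ep_0(1/4,1)\quad\text{on }[t_1,0].
\]
Use Lemma \ref{DG} with final time $0$ and $\tau=h(k)$. Part $(a)$ applies if $h(k)\le-t_1$, and part $(b)$ otherwise. In both cases $v\ge k/2$ in $B_{1/8}\times[-1/(2K),0]$.

\smallskip
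\noindent{\bf Step 3.} Assume $(p-2)(q+1-p)>0$ and (H3). By \eqref{h} there is $K\ge1$, depending only on the data, such that
\begin{equation}\label{K}
h(k)\le K\quad\text{if }p<2\text{ and }|\sigma|\ge1/2,\quad\text{or if }p>2\text{ and }|\sigma|\le k\le1.
\end{equation}
We claim that there is $k_*>0$, depending only on the data, such that the conclusion holds whenever $h\le K$ on $[k_*,1]$.

If $\int_{-1}^0\mu(B_1\cap\{v>1/2\})\,dt\le\ep_1$, apply Lemma \ref{DG}$(a)$ to $\tilde v$. Otherwise there is $t_1\in[-1,-\tau]$, where $\tau=c\ep_1$, such that $\mu(B_1\cap\{v(t_1)>1/2\})\ge\ep_1/2$. Then $M(1,t_1)>4\ep$ for some $\ep>0$ depending only on the data. Lemma \ref{mass} gives $M(L_0,t)>\ep$ on $[-\tau,0]$. By \eqref{b} we can fix $k_0$ with $b(k_0)\mu(B_{L_0})\le\ep/2$. For $R=2L_0$ it follows that $Z(k_0,t)\ge\ep/2$ on $[-\tau,0]$. Lemma \ref{sing} proves the claim.

If $p<2$, one of $|\sigma|$, $|\tilde\sigma|$ is at least $1/2$, so by \eqref{K} the claim applies to $v$ or to $\tilde v$. The same is true if $p>2$ and $\min\{|\sigma|,|\tilde\sigma|\}\le k_*$. In the remaining case (D) holds with a constant depending on $k_*$, and Step 2 applies.
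\end{proof}

We can now prove the main estimate.

\begin{proof}[Proof of Theorem \ref{T2}]
Define
\[
\Psi(x,r)=r^p(|x'|+r)^{\theta_1-\theta_3}(|x|+r)^{\theta_2-\theta_4}.
\]
Since $0\le r/(|x|+r)\le r/(|x'|+r)\le1$, the quantity $r\partial_r\ln\Psi$ is a convex combination of $p,\gamma_1,\gamma_2$. Let $\gamma_->0$ and $\gamma_+$ be the least and the greatest of these numbers. Then
\begin{equation}\label{Psi}
(r/R)^{\gamma_+}\le\Psi(x,r)/\Psi(x,R)\le(r/R)^{\gamma_-},\qquad0<r\le R.
\end{equation}
For an interval $J=[a,a+\omega]$ put $\Theta(J)=\omega^{1-p}(\beta(a+\omega)-\beta(a))$. Let $J_0=[-\overline M,\overline M]$ for the first assertion, and $J_0=[\overline m,2\overline M]$ for the second.

\smallskip
\noindent{\bf Step 1.} Consider the three sets of exponents
\begin{equation}\label{models}
(\theta_1,\theta_2,\theta_3,\theta_4),\qquad(\theta_1,0,\theta_3,0),\qquad(0,0,0,0).
\end{equation}
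Each of (H1)--(H3) passes from the first set to the other two. Take $L,T,\eta$ so that Proposition \ref{red} holds for all three, with $\lambda$ replaced by $C_0\lambda$, where $C_0$ is specified below. For the second assertion use $\sigma_0=\overline m/(2\overline M)$.

Let $\ep=\eta/(2L)$. Given $x_0$ and $R$, choose $z$ and $r$ by the first rule that applies:
\begin{itemize}
\item[(i)] if $|x_0|\le\ep R/2$, let $z=0$ and $Lr=R/2$;
\item[(ii)] if $|x_0'|\le\ep^2R/8$, let $z=(0',x_{0,n})$ and $Lr=\ep R/8$;
\item[(iii)] otherwise let $z=x_0$ and $Lr=\ep^2R/16$.
\end{itemize}
In all cases $B_{Lr}(z)\subset B_R(x_0)$, $|z-x_0|\le\eta r/2$ and $\Psi(z,r)\sim\Psi(x_0,R)$. Moreover $|z|\ge2Lr$ in case (ii), and $|z'|\ge2Lr$ in case (iii). Let $\hat w_1,\hat w_2$ be the weights given by the corresponding set in \eqref{models}. For $y\in B_L$,
\[
w_1(z+ry)\sim(|z'|+r)^{\theta_1}(|z|+r)^{\theta_2}\hat w_1(y),
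\]
and likewise for $w_2$. The constant in these two relations depends only on the $\theta_i$, and we take it as $C_0$.

For a large constant $T_1$, let
\[
Q(R,J)=B_R(x_0)\times[t_0-T_1\Theta(J)\Psi(x_0,R),t_0].
\]
Suppose that $Q(R,J)\subset\Omega_T$, and that $u$ takes values in $J=[a,a+\omega]\subset J_0$ there. Then
\[
v(y,s)=\omega^{-1}\big[u\big(z+ry,\,t_0+\Theta(J)\Psi(z,r)s\big)-a\big]
\]
is a normalized solution in $B_L\times[-T,0]$ for the weights $\hat w_i$, with $\sigma=a/\omega$. By Proposition \ref{red}, there is an interval $J'\subset J$ of length $(1-\eta)\omega$ such that $u$ takes values in $J'$ on
\begin{equation}\label{small}
B_{cR}(x_0)\times[t_0-c\Theta(J)\Psi(x_0,R),t_0].
\end{equation}

\noindent{\bf Step 2.} By \eqref{b}, $\Theta(J')\sim\Theta(J)$. So \eqref{Psi} provides $\varrho\in(0,1)$, independent of $x_0$, $R$ and $J$, such that $Q(\varrho R,J')$ lies in the cylinder \eqref{small}.

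Choose $R_0\le1$ so that $Q(R_0,J_0)\subset\Omega_T$ for all $(x_0,t_0)$ in a relative neighborhood of $\mathcal K$. This is possible by \eqref{Psi}. Iterating Step 1 gives intervals $J_j$ of length $(1-\eta)^j|J_0|$ that contain the values of $u$ on $Q(\varrho^jR_0,J_j)$. The height of this cylinder is at least $(c\varrho^{\gamma_+})^j$ times that of $Q(R_0,J_0)$. Hence, for all small $r$, the essential oscillation of $u$ on $B_r(x_0)\times[t_0-r,t_0]$ is at most $Cr^\alpha$, where $\alpha>0$ depends only on $\eta$, $\varrho$, $\gamma_+$ and $c$. This implies \eqref{holder}.
\end{proof}

\section{Discontinuous solutions outside the optimal range}\label{S4}

\begin{proof}[Proof of Theorem \ref{T3}$(a)$]
\noindent{\bf Step 1.} Suppose that (H2) fails, so that $n=2$ and $\theta_3\ge p-1$. Let
\[
a=\frac{p-2-\theta_3-\theta_4}{p-1},\qquad g=\operatorname{sgn}(x_1)|x|^{\max\{a,0\}}.
\]
We show that $u=(3+g)/2$ is a stationary solution. It is clearly discontinuous.

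Let $\chi_\delta(r)$ equal $0$ for $r\le\delta^2$, equal $1$ for $r\ge\delta$, and be linear in $\ln r$ in between. Then $\int_0^1|\chi_\delta'|^pr^{p-1}dr\to0$ as $\delta\to0$. If $a\le0$, then $w_2\le|x|^{p-2}$ in $B_1$, so $g\chi_\delta(|x|)\to g$ in the weighted Sobolev norm. If $a>0$, then $|\nabla g|^pw_2\le C|x|^{a-2}$ is integrable, and $\operatorname{sgn}(x_1)(|x|^a-\delta)^+\to g$ in that norm. These approximations vanish near the origin. Since $\theta_3\ge p-1$, each is in turn the limit of its products with $\chi_{\delta'}(|x_1|)$, which are Lipschitz. Thus $g\in H^{1,p}(B_1,w_2)$.

If $a\le0$, then $\nabla g=0$. If $a>0$, then
\[
w_2|\nabla g|^{p-2}\nabla g=a^{p-1}\operatorname{sgn}(x_1)(|x_1|/|x|)^{\theta_3}\,x/|x|^2.
\]
Its integral against $\nabla\varphi$ is a multiple of $\varphi(0)\int_0^{2\pi}\operatorname{sgn}(\cos\vartheta)|\cos\vartheta|^{\theta_3}d\vartheta=0$.

\smallskip
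\noindent{\bf Step 2.} Suppose that (H1) fails. For $j\ge1$ let $r_j=4^{-j-2}$ and $x_j=8r_je_1+z_je_n$. Here we take $z_j=0$ if $\gamma_2\le0$, or $z_j=1/4$ if $\gamma_1=0$, or $z_j=1/(4j)$ if $\gamma_1<0$. In each case
\[
\Lambda_j=r_j^{-p}w_2(x_j)/w_1(x_j)
\]
is bounded. In the last case $\Lambda_j\to0$ and $x_j\to0$.

The balls $B_{2r_j}(x_j)$ are disjoint, and $w_i\sim w_i(x_j)$ on them. Put
\[
u_0=1+\sum_{j\text{ even}}\zeta_{2r_j}(\cdot-x_j),\qquad\mathcal E(f)=\frac1p\int_{B_1}|\nabla f|^pw_2.
\]
The $j$th term has energy at most $C\Lambda_j\int_{B_{r_j}(x_j)}w_1$. Hence $u_0\in H^{1,p}(B_1,w_2)$.

We construct a solution with $u(\cdot,-1)=u_0$ by the usual implicit time discretization. The sets $\{1\le f\le2,\ \mathcal E(f)\le C\}$ are compact in $L^2(B_1,w_1)$, by Rellich's theorem away from the axis and dominated convergence. Given a time step $\delta$, let $u_{i+1}$ minimize
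\[
\delta\mathcal E(f)+\int\Big(\frac{|f|^{q+1}}{q+1}-u_i^qf\Big)w_1
\]
among $f\in H^{1,p}(B_1,w_2)$ with $1\le f\le2$. Truncation to $[1,2]$ does not increase this functional. So for all bounded $f\in H^{1,p}(B_1,w_2)$,
\[
\int\frac{u_{i+1}^q-u_i^q}\delta(f-u_{i+1})w_1+\mathcal E(f)-\mathcal E(u_{i+1})\ge0.
\]
Taking $f=u_i$ gives $\mathcal E(u_i)\le\mathcal E(u_0)$ and $\sum_i\delta^{-1}\|u_{i+1}-u_i\|^2_{L^2(w_1)}\le C\mathcal E(u_0)$.

By the Arzel\`a--Ascoli theorem, a subsequence of the interpolants converges in $L^2(w_1)$, uniformly in $t\in[-1,0]$, to a function $u$. The difference quotients of $u_i^q$ converge weakly in $L^2(w_1dxdt)$ to $\partial_tu^q$. By lower semicontinuity,
\[
\int_{-1}^0\Big(\int\partial_tu^q\,(f-u)w_1+\mathcal E(f)-\mathcal E(u)\Big)dt\ge0
\]
for all bounded $f\in L^p(-1,0;H^{1,p}(B_1,w_2))$. Taking $f=u+\ep\varphi\mathbf 1_{(t_1,t_2)}$ and letting $\ep\to0^\pm$ gives \eqref{weak} with $A=I$.

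\smallskip
\noindent{\bf Step 3.} The function $v=u-1$ is a normalized solution with $\sigma=1$ and $\rho=2^q-1$. Apply Lemma \ref{cacc} with $\phi(s)=1-s$ and $\zeta=\zeta_{r_j}(\cdot-x_j)$. For even $j$ the initial term vanishes, so
\[
\int\Phi(v(t))\zeta^pd\mu\le C(t+1)\Lambda_j\int\zeta^pd\mu.
\]
If $(t+1)\Lambda_j$ is small, it follows that $v(t)>3/4$ on a subset of $B_{r_j}(x_j)$ of positive measure. For odd $j$, the same argument applied to $\tilde v$ gives $v(t)<1/4$ on such a subset. Therefore $u(\cdot,t)$ has essential oscillation at least $1/2$ at $\lim x_j$ for all $t$ close to $-1$. If $\Lambda_j\to0$, this holds for every $t$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}$(b)$]
Write $D=n+\theta_1+\theta_2$ and $\gamma=\gamma_2$. In Steps 1--3 we assume that $D/\gamma>\bar q/(\bar q+1-p)$. By Remark \ref{Rflux}, it suffices to find $u$ and $\F$ satisfying \eqref{weak} and \eqref{str}.

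\smallskip
\noindent{\bf Step 1.} Let $a=(p-2)/(q+1-p)>0$. For $z>0$ set
\[
y=z^{1/(p-2)},\qquad f(z)=(1+y)^{-a},\qquad g(z)=z|(f^q)'(z)|=cy(1+y)^{-aq-1}.
\]
The function $f$ maps $(0,\infty)$ monotonically onto $(0,1)$. We write $\pm$ for the sign of $f'$. Since $z|f'|=cy(1+y)^{-a-1}$ and $(a+1)(p-1)=aq+1$, we have
\begin{equation}\label{prof}
zg(z)=c(z|f'(z)|)^{p-1}.
\end{equation}
The derivative of $\ln(z^{D/\gamma}g(z))$ with respect to $\ln z$ lies between
\begin{equation}\label{pos}
\frac D\gamma+\frac1{p-2}\qquad\text{and}\qquad\frac D\gamma-\frac q{q+1-p}.
\end{equation}
Both numbers are positive by our assumption.

Use the coordinates $x=r(\omega\sin\vartheta,\cos\vartheta)$, where $r=e^s$, $\vartheta\in(0,\pi)$ and $\omega\in\mathbb S^{n-2}$. Write $S=\sin\vartheta$, so that $dx=r^nS^{n-2}ds\,d\vartheta\,d\omega$. Let
\[
\iota=(\theta_3-\theta_1-1)^+/(p-1).
\]
Then $\iota<1$, because $\gamma_1>0$. For $t<0$ and $\ep\in(0,1]$ define
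\[
u=f(z),\qquad z=\frac{r^\gamma(1+\ep S^{1-\iota})}{-t},
\]
and set $u(\cdot,0)=f(\infty)$. The essential oscillation of $u$ is $1$ in every neighborhood of $(0,0)$.

\smallskip
\noindent{\bf Step 2.} We construct the flux. Until $\ep$ is fixed, all constants are independent of it. We have $\pm w_1\partial_tu^q\,dx=\mathsf g\,ds\,d\vartheta\,d\omega$, where
\[
\mathsf g=\frac{r^Dg(z)}{-t}S^{n-2+\theta_1}\sim GS^{n-2+\theta_1},\qquad G=\frac{r^D}{-t}\,g\Big(\frac{r^\gamma}{-t}\Big).
\]
By \eqref{pos}, $\partial_sG\sim G$. Hence $P=\int_{-\infty}^s\int_0^\pi\mathsf g\,d\vartheta\,ds$ satisfies $P\sim\partial_sP\sim G$. Put
\[
\mathsf a=\frac{PS^{n-2+\theta_3}}{\int_0^\pi S^{n-2+\theta_3}d\vartheta},\qquad\mathsf c=\int_0^\vartheta(\mathsf g-\partial_s\mathsf a)\,d\vartheta,\qquad\F=\pm\frac{\mathsf ae_r+\mathsf ce_\vartheta}{w_2r^{n-1}S^{n-2}},
\]
where $e_r,e_\vartheta$ are the unit coordinate vectors. Then $\partial_s\mathsf a+\partial_\vartheta\mathsf c=\mathsf g$. Moreover $\mathsf c$ vanishes at $\vartheta=0$ and $\vartheta=\pi$, and $P\to0$ as $s\to-\infty$. Integration by parts therefore gives
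\begin{equation}\label{eq}
\int\F\cdot\nabla\varphi\,w_2\,dx=-\int\varphi\,\partial_tu^q\,w_1\,dx,\qquad\varphi\in C_0^\infty(\mathbb R^n),\ t<0.
\end{equation}

\noindent{\bf Step 3.} We verify \eqref{str}. By symmetry, let $\vartheta\le\pi/2$. Put $\Gamma=z|f'(z)|/r$. By \eqref{prof}, $G\sim r^{n-1+\theta_3+\theta_4}\Gamma^{p-1}$. Consequently
\[
\pm\nabla u\cdot e_r\sim\Gamma,\qquad\pm\nabla u\cdot e_\vartheta\sim\ep\Gamma S^{-\iota}\cos\vartheta,\qquad\pm\F\cdot e_r\sim\Gamma^{p-1}.
\]
The two terms of $\mathsf c$ give $\pm\F\cdot e_\vartheta=F_1-F_2$, where
\[
F_1\sim\Gamma^{p-1}S^{1+\theta_1-\theta_3},\qquad F_2\sim\Gamma^{p-1}S.
\]
It follows that
\[
\F\cdot\nabla u\ge\Gamma^p\big(c-C\ep+c\ep S^{1+\theta_1-\theta_3-\iota}\cos\vartheta\big).
\]
Fix $\ep$ with $C\ep\le c/2$. We have $1+\theta_1-\theta_3\ge-\iota(p-1)$, with equality if $\iota>0$. Hence
\[
|\nabla u|\sim\Gamma S^{-\iota},\qquad\F\cdot\nabla u\ge c(\Gamma S^{-\iota})^p,\qquad|\F|\le C(\Gamma S^{-\iota})^{p-1}.
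\]
This is \eqref{str}.

Next, $\Gamma\le C/r$, $D>\gamma$, and $\theta_3-\iota p\ge\min\{\theta_1,\theta_3\}>1-n$. Thus, uniformly in $t$,
\[
\int_{B_1}|\nabla u|^pw_2\,dx\le C\int_0^1r^{D-\gamma-1}dr\int_0^\pi S^{n-2+\theta_3-\iota p}d\vartheta<\infty.
\]
Replacing $S$ by $\max\{S,\delta\}$ and $z$ by $\max\{z,\delta\}$ gives Lipschitz approximations, so $u(t)\in H^{1,p}(B_1,w_2)$. By dominated convergence, $u\in C([-1,0];L^1(B_1,w_1))$. Integrating \eqref{eq} in time gives \eqref{weak}.

\smallskip
\noindent{\bf Step 4.} It remains to treat the cases in which $(n+\theta_1)/\gamma_1$ or $n/p$ violates (H3). Steps 1--3 then give a discontinuous solution $\hat u$, with flux $\hat\F$, for the weights $\hat w_i$ of the second or the third set in \eqref{models}. Take $x_0=e_n$ in the former case and $x_0=e_1$ in the latter. Near $x_0$ the functions $w_i/\hat w_i$ are smooth and positive. So the map
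\[
y(x)=\Big(x'-x_0',\ \int_{x_{0,n}}^{x_n}\frac{w_1}{\hat w_1}(x',\tau)\,d\tau\Big)
\]
is a diffeomorphism near $x_0$, with $y(x_0)=0$ and $\hat w_1(y)\,dy=w_1(x)\,dx$. On a small ball centered at $x_0$, the pair
\[
u=\hat u(y(x),t),\qquad\F=\frac{\hat w_2\det\nabla y}{w_2}\,(\nabla y)^{-1}\hat\F(y(x),t)
\]
satisfies \eqref{weak} and \eqref{str} with a larger $\lambda$. This $u$ is discontinuous at $(x_0,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
A solution of \eqref{ell} is a stationary solution of \eqref{par} with $w_1=w_2=w$ and $q=1$. Then $\gamma_1=\gamma_2=p$ and (H3) is void, so the first assertion follows from Theorem \ref{T2}. The second is Step 1 in the proof of Theorem \ref{T3}$(a)$.
\end{proof}

\end{document}
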